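\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,slashed}
\newcommand{\Img}{\mathop{\rm Im}\nolimits}
\newcommand{\Abs}{\mathop{\rm Abs}\nolimits}
\title{\Large\bf The Fermi--Watson theorem for $K_{e4}$ decays with photon exchange between all charged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-channel Fermi--Watson theorem for $K_{e4}$ decays is extended, at first order in $\alpha$, to the three-body final state $\pi^+\pi^-e$. At one loop and for arbitrary kinematics, electron--pion rescattering is shown to give only an overall phase. Near threshold its effect is obtained in closed form to all orders in the coupled $\pi^+\pi^-$, $\pi^0\pi^0$ interaction, and is bounded independently of the scattering lengths and of the electron energy. It does not compensate the photonic phase of the pion pair, which is $7$--$17$ mrad and is absent from the radiative corrections applied to the data.
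\end{abstract}

\section{Introduction}

The $\pi\pi$ scattering lengths are among the sharpest predictions of low-energy QCD~\cite{CGL}. The phases that determine them are measured~\cite{NA48} in the decay
\begin{equation}
K^-(p)\to\pi^-(p_1)\,\pi^+(p_2)\,e^-(l)\,\bar\nu(n)
\end{equation}
and in its CP conjugate. We put $P=p_1+p_2$, $Q=p_1-p_2$, $s=P^2$ and $\sigma=\sqrt{1-4m_c^2/s}$, where $m_c$ and $m_0$ denote the charged and neutral pion masses. The electron mass is neglected. Up to a constant, the dominant part of the amplitude is
\begin{equation}\label{amp}
A=\bar u(l)\,(F\slashed P+G\slashed Q)\,v(n),
\end{equation}
with the chiral projector included in $v$. In the isospin limit the Fermi--Watson theorem~\cite{W} identifies the measured phase $\delta=\arg F-\arg G$ with $\delta_0^0-\delta_1^1$~\cite{PT}.

Gevorkyan, Sissakian, Tarasov, Torosyan and Voskresenskaya~\cite{G1} extended the theorem to the coupled channels $\pi^+\pi^-$ and $\pi^0\pi^0$ with $m_c\neq m_0$. The mass effects were calculated in Chiral Perturbation Theory (ChPT) at one loop by Colangelo, Gasser and Rusetsky~\cite{CGR}, and at two loops by Bernard, Descotes-Genon and Knecht~\cite{BDK}. They shift $\delta$ by roughly 10 mrad. The mass difference has also been built into the Roy equations~\cite{Roy}.

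These works contain no photon exchange. The experiment~\cite{NA48} treats photons by the Gamow factor and the program PHOTOS. It was argued in~\cite{G2} that the Coulomb phase of the pion pair must be added. This phase was left out in~\cite{CGR} (footnote 3), because it was unclear how much of it PHOTOS contains.

The electron also exchanges photons with both pions. This mixes the s- and p-waves of the dipion and changes its invariant mass, so no two-body theorem applies. By power counting the resulting shift of $\delta$ is of order $\alpha\simeq7$ mrad, enough to cancel most of the Coulomb phase or to double it. The one-loop amplitude with photons was calculated by Cuplov and Nehme~\cite{CN} and completed by Stoffer~\cite{St}. To our knowledge the photonic shift of $\delta$ has not been extracted from it, and it contains no strong rescattering inside the photon loop.

The main result of the present work is a Fermi--Watson theorem that includes the electron:
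\begin{equation}\label{main}
\delta=\arg F_c^{\rm C}(s)-\delta_1^1(s)+\Delta_\gamma(s)+\Delta_e(s,\omega)-\delta_g ,
\end{equation}
\begin{equation}\label{Dg}
\Delta_\gamma=\alpha\left(\frac1{2\sigma}+\frac\sigma4+\frac{\sigma^3}{12}\right),
\end{equation}
\begin{equation}\label{De}
\Delta_e=\frac{\alpha}{\pi g}\int_0^\infty\frac{du}{2\max(1,u)^2}\,
\Img F_c(s+2\sqrt s\,\omega u).
\end{equation}
Here $\omega$ is the electron energy in the dipion rest frame, and $F_c$ is the two-channel s-wave form factor of~\cite{G1}. Its Coulomb-modified form is $F_c^{\rm C}$, see (\ref{FC}). The p-wave coupling is $ge^{i\delta_g}$ with $g>0$, where the constant $|\delta_g|\simeq0.2$ mrad comes from the chiral anomaly.

We establish two statements.
\begin{enumerate}
\item At one loop in ChPT, with no expansion in velocities, $\Delta_\gamma$ is the whole photonic correction at every point of phase space.
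\item In the expansion in the pion velocity $\epsilon$, Eq.~(\ref{main}) contains all terms of orders $\alpha/\epsilon$ and $\alpha\epsilon^0$, each to all orders in the s-wave rescattering. The term $\Delta_e$ obeys the bound (\ref{bound}) for arbitrary scattering lengths.
\end{enumerate}
The Coulomb modification of the rescattering and the Coulomb part $\alpha(1+\sigma^2)/2\sigma$ of $\Delta_\gamma$ are known~\cite{G2,Bis}. What is new is the treatment of the electron, and with it the completeness of (\ref{main}).

\section{Final state interactions and photon exchange}

With photons present the form factors depend on all five kinematic variables and have infrared divergent phases. We therefore first define $\delta$ through the decay distribution.

In the dipion rest frame take the $z$ axis along the electron. Let the antineutrino have polar angle $\beta$ and azimuth zero, and let ${\bf p}_1$ have polar angle $\theta$ and azimuth $\chi$. We write $k_c=\frac12\sqrt{s-4m_c^2}$ and $k_n=\frac12\sqrt{s-4m_0^2}$. There is only one helicity amplitude. Since $\bar u\gamma^\mu v\propto(1,\tan\frac\beta2,i\tan\frac\beta2,1)$, it is
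\begin{equation}\label{hel}
A\propto\sqrt s\,F-2k_cG\cos\theta-2k_cG\tan\tfrac\beta2\,\sin\theta\,e^{i\chi}.
\end{equation}
At fixed $s,\omega,\beta$ we define
\begin{equation}\label{def}
\delta=\arg\left(-\int d\cos\theta\,d\chi\;e^{i\chi}\,\frac{d\Gamma}{d\cos\theta\,d\chi}\right).
\end{equation}
If $F$ and $G$ do not depend on $\theta$ and $\chi$, this equals $\arg F-\arg G$. Adding to $F$ a term that is odd in $\cos\theta$ and independent of $\chi$ leaves (\ref{def}) unchanged.

\paragraph{One loop.}
The phase is measured by the part of the distribution that is odd under the mirror reflection $\chi\to-\chi$. By time reversal invariance the tree amplitude $A_0$ and the dispersive parts of loops satisfy $A(-\chi)=A(\chi)^*$, and so contribute only to the even part~\cite{DKR}. The tree-level rate for real photon emission, soft or hard, is also even once it is integrated over a mirror-symmetric region. The odd part is therefore that of $|A_0+i\Abs A|^2$, where the absorptive part $\Abs A$ is the sum of the two-particle cuts.

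The amplitude $A_0$ is (\ref{amp}) with real constants $F$ and $G$. Tree graphs with $\gamma^*\to\pi^+\pi^-$ do not contribute for a massless electron~\cite{St}. Cuts through a single $\pi^0$ need an anomalous vertex and are of higher chiral order. There remain the rescattering of the two pions and that of the electron on either pion. The strong $\pi\pi$ cuts give the phases of~\cite{CGR}.

One-photon exchange and annihilation give the $\pi^+\pi^-$ amplitude
\begin{equation}\label{Mpp}
{\cal M}=e^2\left[\frac{2(1+\sigma^2)}{\sigma^2(1-z)}-1-\sigma^2z\right],
\end{equation}
where $z$ is the cosine of the scattering angle. It adds the phase $\frac{\sigma}{32\pi}\int_{-1}^1 dz\,P_J(z){\cal M}$ to $F$ for $J=0$ and to $G$ for $J=1$. The infrared divergence is common to both, and the difference is
\begin{equation}
\frac{\sigma}{32\pi}\int_{-1}^1dz\,(1-z){\cal M}
=\frac{\alpha\sigma}8\left[\frac{4(1+\sigma^2)}{\sigma^2}-2+\frac{2\sigma^2}3\right]=\Delta_\gamma .
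\end{equation}

Now let the electron rescatter on pion $i$, with pion $j$ a spectator. Put $\eta_1=1$, $\eta_2=-1$ and $W=l+p_i$, and give the photon a small mass $\lambda$. If $l'$ is the intermediate electron momentum and $t=(l-l')^2$, the scattering amplitude is $2\eta_ie^2\,\bar u(l)\slashed Wu(l')/(t-\lambda^2)$. Write the decay amplitude into the intermediate state as $\bar u(l')\Psi$. Then
\begin{equation}\label{cut}
\Abs_iA=-\eta_i\,\alpha\,\frac{l\cdot W}{W^2}
\left\langle\frac{\bar u(l)\slashed W\slashed l'\,\Psi}{\lambda^2-t}\right\rangle ,
\end{equation}
where the average is over the direction of ${\bf l}'$ in the rest frame of $W$.

The intermediate pion has momentum $W-l'$, and $\bar u(l')\slashed l'=0$. Hence
\[
\Psi=\left[(F+\eta_iG)\slashed W+(F+\eta_jG)\slashed p_j\right]v .
\]
This spinor does not depend on $l'$, and $\bar u(l)\Psi=A_0$. Let $\omega_i=l\cdot W/\sqrt{W^2}$ and $\Lambda_i=\ln(4\omega_i^2/\lambda^2)$. With $t=-2\omega_i^2(1-z)$ the average is
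\begin{equation}
\left\langle\frac{l'^\mu}{\lambda^2-t}\right\rangle
=\frac1{4\omega_i^2}\left[(\Lambda_i-2)\,l^\mu+\frac{2\,l\cdot W}{W^2}\,W^\mu\right].
\end{equation}
Using $\bar u\slashed W\slashed l=2(l\cdot W)\bar u$, we find $\Abs_iA=-\frac12\eta_i\alpha(\Lambda_i-1)A_0$, and so
\begin{equation}\label{pure}
\Abs_1A+\Abs_2A=-\alpha\ln\frac{\omega_1}{\omega_2}\;A_0 .
\end{equation}

This is a phase of the only helicity amplitude. It varies over phase space but drops out of the rate, which proves statement 1. The reason is that $A_0$ produces each $e\pi$ pair with angular momentum $1/2$ only. The Coulomb contribution to the triple correlation in $\beta$ decay vanishes at leading order in a similar way~\cite{CT}.

The argument also answers the question raised in~\cite{CGR}. The Gamow factor is a mirror-even weight, and PHOTOS adds photons by a mirror-symmetric rule. Both turn even distributions into even ones. With the strong phases switched off they give $\delta=0$, whereas the true value is $\Delta_\gamma$. They therefore contain no part of $\Delta_\gamma$.

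\paragraph{All orders in the rescattering.}
Strong rescattering makes $F$ complex and rapidly varying, and (\ref{pure}) no longer holds. We use the nonrelativistic effective theory~\cite{CGR,Bis} and the expansion by regions~\cite{BS}. Pion momenta count as $m_c\epsilon$. Kinetic energies, lepton energies and $m_c-m_0$ count as $m_c\epsilon^2$. Products of a momentum and an s-wave scattering length are not expanded. Real photons are now restricted to be soft.

The form factor $H$, and the dependence of the nonphotonic $F$ and $G$ on variables other than $s$, are of relative order $\epsilon^2$. We omit them, since they are fitted in the experiment and alter the photonic correction only beyond the order considered.

Without photons the chain of s-wave bubbles gives~\cite{G1,CGR}
\begin{equation}\label{F}
\begin{pmatrix}F_c\\F_n\end{pmatrix}=(1-iaK)^{-1}\begin{pmatrix}f_c\\f_n\end{pmatrix},\qquad
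a=\begin{pmatrix}a_c&a_x\\a_x&a_n\end{pmatrix},\qquad
K=\begin{pmatrix}k_c&0\\0&k_n\end{pmatrix}.
\end{equation}
Here $f_c,f_n$ are the real production couplings of $\pi^+\pi^-$ and $\pi^0\pi^0$, and $a$ is the real matrix of scattering lengths. No isospin relation among them is assumed. Their smooth dependence on $s$ can be kept in the first term of (\ref{main}). In $\Delta_e$ the threshold values suffice.

A virtual photon can be hard, with momentum of order $m_c$. Otherwise each of its ends lies either on the pions or on the kaon--electron line, in which we include the weak vertex. This gives four classes.

(a) {\it Hard photons} renormalize $a$, $f_c$, $f_n$ and the p-wave coupling. Other local operators carry more powers of $\epsilon$. Imaginary parts of order $\alpha$ can come only from intermediate states with a single $\pi^0$, through $\gamma^*\pi^0\to\pi\pi$. By charge conjugation this does not feed the s-wave, so $a$, $f_c$ and $f_n$ stay real. The p-wave coupling acquires a constant phase $\delta_g$, whose size is calculated below.

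(b) {\it Both ends on the pions.} The Coulomb potential contributes at order $\alpha/\epsilon$. Its relativistic corrections start at $\alpha\epsilon$, and the emission and reabsorption of dipole radiation at $\alpha\epsilon^2$. The outgoing Coulomb waves give the phase difference $\alpha m_c/2k_c$, which is the leading term of $\Delta_\gamma$. Inside the charged bubble, Coulomb exchange replaces $ik_c$ by $\tau=ik_c-\alpha m_c\ln(-2ik_c/m_c)$, up to a real constant absorbed in the couplings~\cite{G2,Bis}. Thus $F_c$ becomes
\begin{equation}\label{FC}
F_c^{\rm C}=\frac{f_c(1-ik_na_n)+ik_na_xf_n}{(1-ik_na_n)(1-\tau a_c)-ik_n\tau a_x^2}.
\end{equation}
We define $a_c$ with the one-photon amplitude (\ref{Mpp}) removed, so that all of $\Delta_\gamma$ appears in (\ref{main}).

(c) {\it Both ends on the kaon--electron line.} The kaon is static up to $O(\epsilon^2)$. The loop turns $\bar u$ into $\bar u\slashed p(b_1\slashed l+b_2\slashed p)$ with scalars $b_1,b_2$, and this is a multiple of $\bar u$. It is a common factor of both waves, as are the self-energies. Soft real emission gives another common factor, which depends on $\chi$ only through $Q\cdot p=O(\epsilon^3)$. These effects change (\ref{def}) by $O(\alpha\epsilon^2)$.

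(d) {\it One end on each.} The photon momentum is $\kappa\sim m_c\epsilon^2$, because the regions with $|\boldsymbol\kappa|\sim m_c\epsilon$ are scaleless here. The measure $d^4\kappa/\kappa^2$ counts as $\epsilon^4$. The pion propagator and the electron or kaon propagator count as $\epsilon^{-2}$ each. The two pions cancel up to their relative velocity, which gives one more $\epsilon$. The correction is thus $\alpha\epsilon$ times the amplitude it starts from, and it reverses the charge parity of the dipion.

Starting from the p-wave, which is $O(\epsilon)$, one obtains even waves of order $\alpha\epsilon^2$, which are negligible. Starting from the s-wave one obtains a p-wave of order $\alpha\epsilon$, which must be kept. Odd waves do not couple to $\pi^0\pi^0$ and interact only at $O(\epsilon^3)$. All rescattering therefore precedes the absorption of the photon and sums to $F_c((P-\kappa)^2)$.

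Since $\bar u\slashed Pv=\bar u\slashed pv$, we may write the s-wave vertex as $F_c\slashed p$. Emission from the vertex lacks one propagator and is $O(\alpha\epsilon^3)$. Emission from the kaon multiplies $\bar u\slashed pv$, to the same accuracy, by a scalar odd in $Q$. That scalar is proportional to $\alpha\,Q\cdot p=O(\alpha\epsilon^3)$. Only emission from the electron is left:
\begin{equation}\label{B}
B=-ie^2\sum_i\eta_i\int\frac{d^4\kappa}{(2\pi)^4}\,
\frac{F_c((P-\kappa)^2)\;\bar u\,(2\slashed p_i-\slashed\kappa)(\slashed l+\slashed\kappa)\,\slashed p\,v}
{\kappa^2\,(l+\kappa)^2\,[(p_i-\kappa)^2-m_c^2]} .
\end{equation}

We evaluate the relevant part of (\ref{B}) exactly. The Dirac equation gives
\[
\bar u(2\slashed p_i-\slashed\kappa)(\slashed l+\slashed\kappa)
=\bar u\left[4p_i\cdot l-2\kappa\cdot l-\kappa^2+2\slashed p_i\slashed\kappa\right].
\]
After integration $\kappa^\mu$ becomes a combination of $l^\mu$, $p_i^\mu$ and $P^\mu$. The first two again give multiples of $\bar u$, so only the coefficient of $P^\mu$ is needed. It is infrared and ultraviolet finite, and it vanishes for constant $F_c$.

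The function (\ref{F}) is bounded at large $|s|$ and has no poles for $\Img s>0$. Indeed, a null vector $K^{-1}w$ of $1-iaK$ would satisfy $w^\dagger K^{-1}w=iw^\dagger aw$. The left side has a positive real part, while the right side is imaginary. Hence $F_c$ is a constant plus a superposition of poles $1/(x-s-i0)$ with real $x$, and it suffices to treat one pole.

Give the photon, electron, pion and pole denominators the Feynman parameters $(1-\rho)(1-y)$, $(1-\rho)y$, $\rho(1-z)$ and $\rho z$. The Jacobian is $\rho(1-\rho)$. With $R_i=p_i+zp_j=(1-z)p_i+zP$, the loop momentum is shifted by $\rho R_i-(1-\rho)yl$, whose $P$ component is $\rho z$. The momentum integration gives
\begin{equation}\label{BN}
B=\sum_i\eta_i\,\bar u\left[C_i-\frac{\alpha}{2\pi}N_i\,\slashed p_i\slashed P\right]\slashed p\,v ,
\end{equation}
\begin{equation}
N_i=\int_0^1 d\rho\,dy\,dz\;
\frac{(1-\rho)\,z}{\left[z(x-s)+\rho R_i^2-2y(1-\rho)\,l\cdot R_i-i0\right]^2}.
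\end{equation}
The scalars $C_i$ contain the divergences. They depend on $s$, $l\cdot p_1$ and $l\cdot p_2$, and are interchanged by $p_1\leftrightarrow p_2$.

Put $y'=y(1-\rho)$, $X=2l\cdot R_i/z$ and $Y=R_i^2/z$. At fixed $z$ we must integrate $z^{-1}F_c'(s+y'X-\rho Y)$ over the triangle $y',\rho\ge0$, $y'+\rho\le1$. For any function,
\[
\int dy'\,d\rho\;F_c'(s+y'X-\rho Y)=\frac1{X+Y}\int_0^1dy\,\left[F_c(s+yX)-F_c(s-yY)\right].
\]
Since $z(X+Y)=(R_i+l)^2$, we obtain
\begin{equation}\label{N}
N_i=\int_0^1 dy\,dz\;\frac{F_c(s+2y\,l\cdot R_i/z)-F_c(s-yR_i^2/z)}{(R_i+l)^2}.
\end{equation}
By linearity this holds for the full function $F_c$.

Next we use $2\slashed p_i\slashed P=s+\eta_i\slashed Q\slashed P$, $\slashed pv=(\slashed P+\slashed l)v$ and
\[
\bar u\slashed Q\slashed P(\slashed P+\slashed l)=(P+l)^2\,\bar u\slashed Q-2(Q\cdot l)\,\bar u\slashed P .
\]
They bring (\ref{BN}) to the form $B=\bar u(\delta F\,\slashed P+\delta G\,\slashed Q)v$, with
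\begin{equation}\label{dG}
\delta G=-\frac{\alpha}{4\pi}\,(P+l)^2\,(N_1+N_2).
\end{equation}
The term $\delta F$ is independent of $\chi$ and odd under $p_1\leftrightarrow p_2$, that is, odd in $\cos\theta$. It drops out of (\ref{def}), and the divergences drop out with it.

It remains to expand (\ref{N}) in $\epsilon$. In its second term the argument of $F_c$ lies far below threshold, except on a set of measure $O(\epsilon^2)$. This term belongs to the hard region, already counted in (a). In the first term
\[
\frac{(P+l)^2}{(R_i+l)^2}=\frac4{(1+z)^2}+O(\epsilon^2),\qquad
2\,l\cdot R_i=\sqrt s\,\omega\left[1+z-\eta_i(1-z)\sigma\cos\theta\right].
\]
The part linear in $\sigma\cos\theta$ cancels in $N_1+N_2$. With $\zeta=2z/(1+z)$ we get
\begin{equation}\label{dG2}
\delta G=-\frac\alpha\pi\int_0^1dy\,d\zeta\;F_c(s+2\sqrt s\,\omega\,y/\zeta)+O(\alpha\epsilon^2).
\end{equation}
The ratio $u=y/\zeta$ has the probability density $1/[2\max(1,u)^2]$. The change of $\delta$ is $-\Img\delta G/g$, which is (\ref{De}). Adding (a)--(d) gives (\ref{main}), with a remainder $O(\alpha\epsilon)$.

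For $\alpha=0$ and $f_c=\sqrt2f_n$, Eq.~(\ref{main}) reproduces the s-wave phase of~\cite{G1}. For $a=0$ it gives $\Delta_e=0$, in agreement with (\ref{pure}).

The sign and normalization of (\ref{BN}) can be checked against the cut (\ref{cut}). For a distant pole, (\ref{N}) gives $\Img N_i=\pi F_c'\;l\cdot p_i/W^2$. In (\ref{cut}) one then has $\Psi=[F_c-2F_c'\,p_j\cdot(l'-l)]\slashed pv$. The required average is $\langle(l'-l)^\mu l'^\nu/(-t)\rangle=-g^{\mu\nu}/4$, up to terms along $l^\nu$ and $W^\nu$. Both calculations give the coefficient $-\frac12\eta_i\alpha F_c'\;l\cdot p_i/W^2$ for $\bar u\slashed p_i\slashed P\slashed pv$.

\paragraph{Size of the corrections.}
Above the charged threshold the matrix $\tilde a=K^{1/2}aK^{1/2}$ is real and symmetric. Equation (\ref{F}) gives
\[
K^{1/2}\Img\begin{pmatrix}F_c\\F_n\end{pmatrix}
=\frac{\tilde a}{1+\tilde a^2}\;K^{1/2}\begin{pmatrix}f_c\\f_n\end{pmatrix}.
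\]
The matrix $\tilde a/(1+\tilde a^2)$ has norm at most $1/2$, so $4k_c(\Img F_c)^2\le k_cf_c^2+k_nf_n^2$. The ratio $k_n/k_c$ decreases with $s$, and (\ref{De}) is an average over energies above $s$. Therefore
\begin{equation}\label{bound}
|\Delta_e(s,\omega)|\le\frac{\alpha}{2\pi g}\sqrt{f_c^2+\frac{k_n}{k_c}f_n^2}
\end{equation}
for all $a_c$, $a_n$, $a_x$ and $\omega$. This completes statement 2. The weight in (\ref{De}) is positive, so $\Delta_e$ has the same sign as $\Delta_\gamma$ whenever $\Img F_c>0$ above $s$.

At first order in the scattering lengths the integral (\ref{De}) is elementary:
\begin{equation}\label{lin}
\Delta_e=\frac{\alpha}{\pi g}\left[f_ca_c\,h(k_c)+f_na_x\,h(k_n)\right],
\end{equation}
\[
h(k)=\frac{q^2+qk+k^2}{3(q+k)}+\frac q2+\frac{q^2-k^2}{4k}\ln\frac{q+k}{q-k},\qquad
q^2=k^2+\tfrac12\sqrt s\,\omega .
\]

We obtain $|\delta_g|$ at lowest chiral order, setting $l=0$ and $s=4m_c^2$. The kaon decays through the $K_{e3}$ vertex, which in our normalization is $2F_\pi g(\slashed P-\slashed\kappa)$ with $F_\pi=92.4$ MeV. A photon from the electron then converts the $\pi^0$ into $\pi^+\pi^-$ through the anomalous vertex $e\,\varepsilon^{\mu\nu\rho\tau}\kappa_\nu p_{1\rho}p_{2\tau}/(4\pi^2F_\pi^3)$~\cite{WZ}. Emission from the kaon vanishes at $p=P$. The $\varepsilon$ tensor selects the $g_{\mu\nu}$ part of
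\[
\int\frac{d^4\kappa}{(2\pi)^4}\frac{\kappa_\mu\kappa_\nu}{\kappa^4[(P-\kappa)^2-m_0^2]}
=-\frac{ig_{\mu\nu}}{32\pi^2}\int_0^1dz\,(1-z)\ln\left[zm_0^2-z(1-z)s-i0\right]+\dots
\]
The integral over $z$ has the imaginary part $-\frac\pi2(1-m_0^4/s^2)$. The Dirac structure reduces to $s\,\bar u\slashed Qv$ up to a phase. Hence
\begin{equation}
|\delta_g|=\frac{\alpha\,s}{32\pi^2F_\pi^2}\left(1-\frac{m_0^4}{s^2}\right)\bigg|_{s=4m_c^2}\simeq0.2\ {\rm mrad}.
\end{equation}
We have not determined the sign of this small constant.

The table gives (\ref{Dg}) and (\ref{bound}) for $f_n=f_c/\sqrt2$ and the measured ratio $f_c/g\simeq1.15$~\cite{NA48}.
\begin{center}
\begin{tabular}{l|ccccc}
$\sqrt s$ (MeV)&286&300&320&350&390\\ \hline
$\Delta_\gamma$ (mrad)&17.2&10.7&8.4&7.3&6.7\\
bound on $|\Delta_e|$ (mrad)&1.8&1.7&1.7&1.7&1.7
\end{tabular}
\end{center}
For $\sqrt s=320$ MeV, $\omega=70$ MeV and $a_0^0=0.22\,m_c^{-1}$, Eq.~(\ref{lin}) gives $\Delta_e\simeq0.7$ mrad in the isospin limit. The electron thus slightly increases the photonic phase, which is comparable to the mass corrections of~\cite{CGR,BDK}.

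The bound (\ref{bound}) applies to $\Delta_e$ and not to the remainder of (\ref{main}). Since $\epsilon$ is not small over the whole phase space, that remainder may be comparable to $\Delta_e$. We have also not calculated hard real emission combined with strong rescattering. Neither limitation affects statement 1.

The photonic terms of (\ref{main}) should be subtracted from the measured phases before they are compared with solutions of the Roy equations. The rough estimate $\partial\delta/\partial(m_ca_0^0)\simeq\sigma$ suggests that this lowers $m_ca_0^0$ by $0.01$--$0.02$. That is as large as the statistical error of the NA48/2 result $m_ca_0^0=0.2220\pm0.0128_{\rm stat}$~\cite{NA48}, and larger than the error of the prediction $0.220\pm0.005$~\cite{CGL}. The actual shift requires a new fit of the data, which we have not performed.

\end{document}
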